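# Ballistic Gauge Fluctuations and the Low Temperature Conductivity at Half Filled Landau Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the exchange correction to the conductivity of composite fermions without the diffusion approximation, for any angular dependence of impurity scattering. With Coulomb interaction that approximation fails above $T_g=e^2/4\epsilon k_Fl^2$, which lies far below the elastic rate $1/\tau$, and the accepted $\ln^2T\tau$ law does not hold there. For small-angle scattering, gauge fluctuations with $ql\gg1$ multiply the coefficient of $\ln^2T$ by $11/8$ and produce a minimum of the resistivity at $T\ll1/\tau$. Impurity backscattering gives a $\sqrt T$ term, whose relative size depends on neither the fermion mass nor the mean free path.

---

Surface acoustic wave experiments show that two-dimensional electrons at filling $\nu=1/2$ form a metal [1]. This metal is understood as a Fermi sea of composite fermions (CF) coupled to a Chern-Simons gauge field [2,3]. Between 13 and 400 mK its CF conductivity $\sigma=1/\rho_{xx}$ varies logarithmically with temperature [4]. The measured slope

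$$\lambda=\frac{h}{e^2}\,\frac{d\sigma}{d\ln T}\tag{1}$$

lies between 0.4 and 1.6, above the Altshuler-Aronov value $1/\pi$ [5].

Khveshchenko [6] traced the enhancement to interference between impurity scattering and transverse gauge fluctuations. Mirlin and Wölfle [7] corrected the coefficients and separated the temperature regimes. For Coulomb interaction their uppermost regime is

$$\delta\sigma=-\frac{e^2}{2\pi h}\ln^2T\tau,\qquad T_g\ll T\ll1/\tau,\tag{2}$$

$$T_g=\frac{e^2}{4\epsilon k_Fl^2}=\frac{1}{4\alpha k_Fl\,\tau},\qquad\alpha=\frac{\epsilon v}{e^2}.\tag{3}$$

Here $v$ is the Fermi velocity, $l=v\tau$ is the transport mean free path, and $\epsilon$ is the dielectric constant. Later work added Hartree terms and dephasing [8,9] and formulated a gauged sigma model [10], leaving this exchange result unchanged.

These exchange calculations assume $ql\ll1$. At $T>T_g$, however, thermal gauge fluctuations extend up to $q_T=l^{-1}(T/T_g)^{1/2}$. Reference [6] keeps the diffusive integrand in this range, and Ref. [7] cuts it off at $q=1/l$.

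For density-density interactions, the theory at arbitrary $ql$ is due to Zala, Narozhny and Aleiner [11] and to Gornyi and Mirlin [12]. Paul *et al.* [13] applied it to ferromagnetic fluctuations and found a ballistic $T^{1/3}$ law. These results do not cover a gauge field, whose vertex depends on the direction of motion.

In this letter we derive the exchange correction for such vertices at all $ql$ and $T\tau$, Eqs. (12) and (13). We use the random phase approximation (RPA) and Born scattering, as in [6,7], and we drop the diffusion approximation. The omitted momenta contribute at least as much as the retained ones, so that Eq. (2) is replaced by Eq. (18) or Eq. (24), depending on the disorder.

We set $\hbar=k_B=1$ and measure conductivities in units of $e^2/\hbar$. The CF are spin polarized, with density of states $N_0=m/2\pi$ and Drude conductivity $\sigma_0=k_Fl/4\pi$. Let $\mathbf n$ be the direction of motion and $\theta$ its angle to $\mathbf q$. A prime marks a quantity taken at $\mathbf n'$. The brackets $\langle\;\rangle$, $\langle\;\rangle'$ and $\langle\langle\;\rangle\rangle$ denote averages over $\mathbf n$, over $\mathbf n'$, and over both.

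Disorder enters through an even scattering rate $W(\theta-\theta')$. The collision operator and the classical propagator are

$$\mathcal Lf=\langle W(f-f')\rangle',\qquad\mathcal D=(-i\omega+iv\,\mathbf q\cdot\mathbf n+\mathcal L)^{-1},\tag{4}$$

with $\mathcal L\mathbf n=\mathbf n/\tau$. This local form of $\mathcal L$ requires $q_Td\ll1$, where $d$ is the correlation length of the disorder.

In the Coulomb gauge the two vertices are $\phi_0=1$ and $\phi_T=v\sin\theta$. The retarded RPA interaction is given by [3]

$$U^{-1}=\begin{pmatrix}\Pi_0&iq/4\pi\\-iq/4\pi&\;i\omega\sigma_T-\chi_qq^2\end{pmatrix},\tag{5}$$

where $\Pi_0=N_0(1+i\omega\langle\mathcal D\rangle)$, $\sigma_T=N_0\langle\phi_T\mathcal D\phi_T\rangle$, and $\chi_q\simeq e^2/8\pi\epsilon q$. The off-diagonal entries change $U_{00}$ and $U_{TT}$ by the relative amount $q^2/[16\pi^2\Pi_0(\chi_qq^2-i\omega\sigma_T)]$. This is at most of the order of the largest of $\alpha q/k_F$, $(k_Fl)^{-2}$ and $(\omega/E_F)^2$, and we omit it.

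Following [11], we start from the quasiclassical Keldysh function $\check g(t,t';\mathbf r,\mathbf n)$. It obeys $\check g^2=1$ and

$$(\partial_t+\partial_{t'}+v\mathbf n\cdot\nabla)\check g+i[\check\Phi,\check g]=\tfrac12\langle W[\check g,\check g']\rangle'.\tag{6}$$

Products include time convolutions, and $\check\Phi=\Phi_c+\Phi_q\check\sigma_1$. With a bar denoting the average over the gauge field,

$$\overline{\Phi_c\Phi_q}=\frac i2\sum_{\mu\nu}\phi_\mu U_{\mu\nu}\phi_\nu,\qquad\overline{\Phi_q\Phi_q}=0.$$

A single exchange therefore requires $\check g$ only to first order in $\Phi_q$. The constraint $\check g^2=1$ is solved by the Dyson-Maleev form [14]

$$\check g=\begin{pmatrix}1-FZ&\;2F-FZF\\Z&-1+ZF\end{pmatrix}.\tag{7}$$

To first order in $\Phi_q$, the lower left element of (6) is solved by $Z(t,t')=Z(t)\delta(t-t')$, which commutes with $\Phi_c$. We need $F$ only at $\Phi_q=0$. With $\bar t=(t+t')/2$ and $t_-=t-t'$, the two equations are

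$$\begin{aligned}(-\partial_t-v\mathbf n\cdot\nabla+\mathcal L)Z&=2i\Phi_q,\\(\partial_{\bar t}+v\mathbf n\cdot\nabla+\mathcal L)F&=-i[\Phi_c(t)-\Phi_c(t')]F.\end{aligned}\tag{8}$$

In equilibrium $F=F_0=-iT/\sinh\pi Tt_-$.

The current is $\mathbf j=N_0v\langle\mathbf n\varphi\rangle$, where $\varphi=-\frac\pi2P(t,t)$ and $P=\mathrm{tr}\,\check\sigma_1\check g$. Put $\Delta=Z'-Z$. Multiplying out (7) gives, to first order in $Z$,

$$\tfrac12\mathrm{tr}\,\check\sigma_1[\check g,\check g']=P'-P+F\Delta F'+F'\Delta F-2\Delta .$$

Now take the same trace of (6) and let $t'\to t$. The commutator with $\Phi_c$ survives only through the pole $F\simeq-i/\pi t_-$, and we obtain

$$\begin{gathered}(\partial_t+v\mathbf n\cdot\nabla+\mathcal L)\varphi=\partial_t\Phi_c+I,\\I=-\frac\pi2\big\langle W\,(F\Delta F'+F'\Delta F-2\Delta)(t,t)\big\rangle'.\end{gathered}\tag{9}$$

At $\Phi_q=0$ this equation is exactly linear in $\Phi_c$ and reproduces the response functions in (5). Hence a weak driving field does not change $U$, and the whole correction is $\delta\mathbf j=N_0l\langle\mathbf n\overline I\rangle$.

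Let $\mathcal E$ be the total mean field acting on the CF, and let $y$ be the component of $\mathbf n$ along it. Take

$$\Phi_c=v\mathcal Eyt+\phi\,e^{i\mathbf q\cdot\mathbf r-i\omega t},\qquad\Phi_q=\tilde\phi\,e^{-i\mathbf q\cdot\mathbf r+i\omega t},$$

and define $u=\mathcal D\phi$ and $\tilde u=\mathcal D\tilde\phi$. Equations (8) give $Z=2i\tilde u\,e^{-i\mathbf q\cdot\mathbf r+i\omega t}$. To first order in each of $\mathcal E$ and $\phi$ they also give

$$\frac F{F_0}=1-i\mathcal Et_-ly-i\Lambda u-\mathcal Et_-\Lambda w,\tag{10}$$

where $\Lambda=-2i\sin(\omega t_-/2)\,e^{i\mathbf q\cdot\mathbf r-i\omega\bar t}$ and $w=\mathcal D(vyu+ly\phi)$.

The part of $F(t,t')F'(t',t)$ bilinear in $\mathcal E$ and $\phi$ is then

$$-\frac{T^2}{\sinh^2\pi Tt_-}\,\mathcal Et_-\Lambda X,\qquad X=w+w'-lyu'-ly'u .$$

The other ordering gives the same. The remaining time integral in $I$ is

$$\int_{-\infty}^\infty dt_-\frac{T^2t_-\sin\omega t_-}{\sinh^2\pi Tt_-}=\frac{\partial_\omega\mathcal N}{\pi},\qquad\mathcal N=\omega\coth\frac\omega{2T}.$$

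Averaging over the fields, with $\phi=\phi_\mu$ and $\tilde\phi=\phi_\nu$, we find

$$\overline I=i\mathcal E\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\partial_\omega\mathcal N\int\frac{d^2q}{(2\pi)^2}\sum_{\mu\nu}U_{\mu\nu}\langle W(\tilde u'-\tilde u)X\rangle'.\tag{11}$$

Two identities simplify $X$:

$$\mathcal D^{-1}(yu)=y\phi+\langle W(y-y')u'\rangle',\qquad vy=l\langle W(y-y')\rangle'.$$

They imply $w=l(yu+\psi)$ with $\psi=\mathcal D\langle W(y-y')(u-u')\rangle'$. Therefore $X=l[\psi+\psi'+(y-y')(u-u')]$.

We insert this in $\langle y\overline I\rangle$, symmetrize in $\mathbf n\leftrightarrow\mathbf n'$, and average over the direction of $\mathcal E$. Terms with $\mu\ne\nu$ are odd under reflection about $\mathbf q$ and vanish. Since negative frequencies give the complex conjugate, the result is

$$\delta\sigma=N_0l^2\int_0^\infty\frac{d\omega}{2\pi}\,\partial_\omega\mathcal N\int\frac{d^2q}{(2\pi)^2}\,\mathrm{Im}\sum_{\mu=0,T}U_{\mu\mu}\,\mathcal B[\mathcal D\phi_\mu],\tag{12}$$

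$$\begin{gathered}\mathcal B[u]=\sum_{i=x,y}\langle J_i\mathcal DJ_i\rangle+\langle\langle W(1-\mathbf n\cdot\mathbf n')(u-u')^2\rangle\rangle,\\J_i=\langle W(n_i-n_i')(u-u')\rangle'.\end{gathered}\tag{13}$$

A gauge transformation adds $\mathcal D^{-1}1$ times a constant to $\phi$, so it shifts $u$ by a constant and leaves (13) unchanged. Because only differences appear, the kernel is also finite in a random magnetic field, where the total scattering rate diverges.

From here on $\mathcal L$, $W$ and $\mathcal D$ are made dimensionless with $\tau$, and $\phi_T=\sin\theta$. We define $Q=ql$, $z=-i\omega\tau$ and $z_g=T_g\tau$. We write $b_0$ and $b$ for the scalar and transverse kernels, and $s=\langle\sin\theta\,\mathcal D\sin\theta\rangle$. Differentiating (12) removes its temperature independent ultraviolet part and gives

$$\lambda=\frac1{2\pi}\int_0^\infty d\omega\,\partial_\omega^2\mathcal N\;\mathrm{Re}\,(K_0+K_T),\tag{14}$$

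$$K_0=-z\int_0^\infty\frac{Q\,dQ\;b_0}{1-z\langle\mathcal D\rangle},\qquad K_T=\int_0^\infty\frac{dQ}Q\,\frac{\kappa}{1+z_gQ/zs},\qquad\kappa=\frac{Q^2b}s.\tag{15}$$

The weight $\partial_\omega^2\mathcal N$ is positive and normalized. Its moment of order $p$ is $2(p-1)\Gamma(p+1)\zeta(p)T^p$.

The known limits provide checks. At $Q,|z|\ll1$ only the diffusion pole in the first term of (13) matters. Using $\langle J_i\rangle=2\langle n_iu\rangle$, we get

$$b_0=-\frac{Q^2}{(Q^2/2+z)^3},\qquad b=\frac1{Q^2/2+z},\qquad s=\frac12.\tag{16}$$

Thus $K_0=2$, which is the value $\lambda=1/\pi$ of [5], and $K_T$ reproduces Eqs. (10) and (11) of [7]. Cutting $K_T$ off at $Q=1$ gives Eq. (2).

As a ballistic check, take isotropic scattering and $|z|\gg1$. With $S^2=z^2+Q^2$, the second term of (13) gives $K_0=2z\int_zdS\,[S^{-1}+(S+z)^{-1}]$. Its divergent part is purely imaginary, and $\mathrm{Re}\,K_0=2\pi\omega\tau$. This is the singlet result $\delta\sigma=e^2T\tau/\pi\hbar$ of [11].

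We now turn to $T\gg T_g$, where $K_T$ extends up to $Q\sim|z/z_g|^{1/2}\gg1$. Consider first a rate $W$ that is an infinitely differentiable function of angle. Write $\mathcal L=W_0-\hat W$, where $W_0=\langle W\rangle$, and put $G=(W_0+z+iQ\cos\theta)^{-1}$.

At large $Q$ the function $Q^kG^k$ tends to the distribution $(i\cos\theta+0)^{-k}$. Hence $\langle fG^k\rangle=O(Q^{-k})$ for every smooth $f$. Since $\hat W$ has a smooth kernel, each factor $G$ in the series $\mathcal D=G+G\hat WG+\dots$ costs one power of $1/Q$. The first term of (13) contains at least three such factors and is $O(Q^{-3})$.

In the second term we may set $u=G\sin\theta=\sum_{m\ge1}u_m\sin m\theta$. To leading order

$$u_m=\frac2Q(-i)^{m-1},\qquad s=\frac1Q,\qquad\langle u^2\rangle=\frac1{Q^2}.$$

Let $a_m=\langle W(\vartheta)(1-\cos\vartheta)\cos m\vartheta\rangle$. The second term equals $2a_0\langle u^2\rangle-\sum_{m\ge1}a_mu_m^2$, so

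$$b=\frac2{Q^2}\Big[a_0+2\sum_{m\ge1}(-1)^ma_m\Big]+O(Q^{-3})=\frac{4W(\pi)}{Q^2}+O(Q^{-3}).\tag{17}$$

Only exact backscattering contributes at this order. Substitution in (15) gives $K_T=2\pi W(\pi)(z/z_g)^{1/2}$, up to logarithmic terms. The moment $p=1/2$ in (14) then yields $\lambda=\frac14\sqrt{2\pi}\,|\zeta(\tfrac12)|\,W(\pi)\sqrt{T/T_g}$. Equivalently,

$$\frac{\sigma(T)-\text{const}}{\sigma_0}=2\sqrt{2\pi}\,|\zeta(\tfrac12)|\,W(\pi)\sqrt{\frac{\epsilon T}{e^2k_F}}\approx7.3\,W(\pi)\sqrt{\frac{\epsilon T}{e^2k_F}}.\tag{18}$$

Here $W(\pi)$ is the backscattering rate in units of $1/\tau$, equal to one for point-like disorder. The mass and the mean free path have both dropped out.

The derivation needs $Q\gg|z|$ at $Q\sim|z/z_g|^{1/2}$, which means $T\ll\alpha E_F$. The law (18) therefore continues unchanged through $T\tau\sim1$. It has the same phase-space origin as the $T^{1/3}$ law of [13], and its sign agrees with the enhancement of $2k_F$ scattering by gauge fluctuations [15]. It is unrelated to the $\sqrt T$ term found in [7] at $T\ll T_g^2\tau$.

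For point-like disorder the whole crossover is elementary. Now $W=1$, $S^2=(1+z)^2+Q^2$ and $s=(S+1+z)^{-1}$, and

$$\mathcal Df=Gf+\frac S{S-1}\,G\langle Gf\rangle .$$

The components of $J$ along and across $\mathbf q$ are $u\cos\theta$ and $u\sin\theta+s$. The needed averages are $\langle G\rangle=1/S$, $\langle G^2\sin^2\theta\rangle=s/S$ and $\langle G^3\sin^2\theta\rangle=1/2S^3$. At all $Q$ and $z$ they give

$$b=\frac1{2S^3}+\frac{2s}S+s^2\Big[2+\frac3S+\frac4{S(S-1)}\Big].\tag{19}$$

At $z\to0$ this becomes

$$\kappa\,\frac{dQ}Q=\Big[4+\frac1{2S}+\frac1{2S^2}-\frac1{S+1}+\frac2{S-1}\Big]dS,$$

with the integral starting at $S=1+z$. For $z_g\ll|z|\ll1$ we obtain

$$K_T=2\pi\sqrt{\frac z{z_g}}+\frac34\ln\frac z{z_g}+2\ln\frac1z+\ln2-\frac{11}2.\tag{20}$$

The term $2\ln(1/z)$ is the only one contained in Eq. (2).

Remote donors instead create a smooth random magnetic field [3], for which $W(\pi)$ is exponentially small in $k_Fd$. In the limit $k_Fd\gg1$ one has $\mathcal L=-\partial_\theta^2$. The second term of (13) is of fourth order in the scattering angle and drops out, leaving

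$$b=\sum_i\langle J_i\mathcal DJ_i\rangle,\qquad J_i=2\,\partial_\theta n_i\,\partial_\theta u.\tag{21}$$

One can also write $J_i=n_i(u+\phi)-\mathcal D^{-1}n_iu$. For $\phi=1$ this form gives $-2$ times the zero-field kernel in Eq. (2.36) of [12], which is a third check.

At large $Q$ an expansion in $\mathcal L$ looks singular at $\cos\theta=0$. It can be justified by moving the contour. The functions in (21) solve linear differential equations with entire coefficients, so they are entire and periodic in $\theta$. We may therefore average along $\theta=x+\frac i2\sin x$, with $x$ real.

On this contour

$$\mathrm{Re}(i\cos\theta)=\sin x\,\sinh(\tfrac12\sin x)\ge0,$$

and $|\cos\theta|$ is bounded away from zero. Also $|\arg(d\theta/dx)^2|\le2\arctan\frac12<\pi/2$. The symbol of $\mathcal D^{-1}$, namely $k^2(d\theta/dx)^{-2}+iQ\cos\theta+z$, thus exceeds a constant times $k^2+Q$ in modulus for bounded $z$ and large $Q$.

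The standard elliptic estimate then gives $\|\mathcal D\|=O(1/Q)$. Hence the iteration of $\mathcal D=G-\mathcal D\mathcal LG$, now with $G=(z+iQ\cos\theta)^{-1}$, is an asymptotic series in $1/Q$. When $\mathrm{Re}\,z$ is comparable to $|z|$, the same argument applies with $Q+|z|$ in place of $Q$.

In leading order $\partial_\theta u=(z\cos\theta+iQ)G^2$ and $b=4\langle G(\partial_\theta u)^2\rangle$. With $S^2=z^2+Q^2$ we use

$$z\cos\theta+iQ=\frac{z/G-S^2}{iQ},\qquad\langle G^{k+1}\rangle=\frac{P_k(z/S)}{S^{k+1}},$$

where $P_k$ are Legendre polynomials. This gives

$$b=-\frac4{Q^2}\big[z^2\langle G^3\rangle-2zS^2\langle G^4\rangle+S^4\langle G^5\rangle\big]=\frac{4z^2-3Q^2}{2S^5},\qquad s=\frac1{S+z}.\tag{22}$$

The static function $\kappa(Q)$ therefore equals $4$ at small $Q$ and $-\frac32+O(1/Q)$ at large $Q$. Ballistic momenta give a logarithm of their own, opposite in sign to the diffusive one.

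A screened scalar interaction gives no such logarithm, because it is local and requires a returning trajectory [12]. The overdamped gauge propagator, $U_{TT}\propto q/\omega$, is nonlocal and also connects distant points of an almost straight path.

For $z_g\ll|z|\ll1$, split $K_T$ at a point $Q_1$ with $|z|^{1/2}\ll Q_1\ll1$. Below it, Eq. (16) gives $2\ln(Q_1^2/2z)$. Above it, $\kappa$ and $s$ take their static values. The sum is

$$\begin{gathered}K_T=2\ln\frac1{2z}-\frac34\ln\frac z{z_g}+c,\\c=\int_0^\infty\frac{dQ}Q\Big[\kappa(Q)-4\Theta(1-Q)+\frac32\Theta(Q-1)\Big].\end{gathered}\tag{23}$$

The integral $c$ converges and contains no parameters. Adding $K_0=2$ and averaging as in (14), we arrive at

$$\lambda=\frac1\pi\Big[\ln\frac1{T\tau}-\frac38\ln\frac T{T_g}+C\Big],\qquad T_g\ll T\ll1/\tau.\tag{24}$$

The constant is $C=1+c/2-\ln2-\frac{11}8(\ln2\pi-1-\gamma_E)$, with $\gamma_E$ Euler's constant.

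The coefficient of $\ln^2T$ in $\sigma$ is thus $11/8$ of that in Eq. (2). Moreover, the slope changes sign at

$$T_*\sim\tau^{-1}(\alpha k_Fl)^{-3/11},$$

which lies parametrically inside the range of (24). The resistivity $\rho_{xx}$ has a minimum there, whereas Eq. (2) is monotonic throughout this range.

The negative slope persists at $T\tau\gg1$. Since $K_T$ is analytic for $\mathrm{Re}\,z>0$, we can extend (14) to the whole real axis and lift the contour to $\mathrm{Im}\,\omega=\pi T$. There Eq. (22) holds at all $Q$. The logarithmic range is now $|z|\ll Q\ll|z/z_g|^{1/2}$. In the same approximation $b_0$ is homogeneous of degree $-3$ in $Q$ and $z$, so $K_0$ is a constant. Hence

$$\lambda=-\frac3{8\pi}\ln\frac{\alpha E_F}T+O(1),\qquad T\tau\gg1.\tag{25}$$

The leading term is independent of the strength of the disorder.

If a gate makes $\chi_q$ constant, the factor $z_gQ$ in (15) becomes $z_g'Q^2$ with $z_g'=\chi\tau/2\sigma_0l^2$, while the kernels are unchanged. The upper cutoff is then $Q\sim|z/z_g'|^{1/3}$. Equation (18) turns into a $T^{1/3}$ law, the coefficient $3/8$ in (24) becomes $1/4$, and $11/8$ becomes $5/4$. In this case first order suffices only if $\chi$ is large compared with the diffusion constant. Otherwise higher orders must be resummed [9], which we have not done.

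Equation (12) is the complete quasiclassical exchange term of first order in $U$. For the terms outside it we have only power-counting estimates.

- In the Coulomb case each further transverse propagator costs a factor $\alpha$, up to logarithms, as it does in the mass renormalization [16]. The Hartree term of [9] contains the static $U_{TT}\propto\alpha$ and is of this order.
- For spin-polarized fermions the isotropic Landau parameter only adds to the Coulomb potential. The other harmonics contribute to $\lambda$ at order $T\tau$, up to a logarithm.
- Inelastic small-angle collisions could contribute at order $(\alpha T\tau)^2$, again up to logarithms, even before the cancellation imposed by momentum conservation [12].

We therefore expect our results to be the leading terms when $\alpha k_Fl\gg1$, $\alpha\ln k_Fl\ll1$ and $\alpha T\tau\ll1$.

For the samples of [4], the estimates of [7] are $k_Fl\approx50$, $\alpha\approx0.1$ and $1/\tau\approx0.5$ K. They give $T_g\approx25$ mK, so most of the data lie where the diffusion approximation fails. Mirlin and Wölfle noted that the downward curvature of $\sigma$ against $\ln T$ implied by Eq. (2) is not observed.

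Small-angle scattering alone strengthens this curvature, while backscattering has the opposite effect. At $T=10\,T_g$, the leading term (18) with $W(\pi)=0.1$ already adds about $0.3$ to $\lambda$, as much as the whole scalar contribution. A modest amount of short-range disorder is thus a possible reason for the straight line in the data.

We do not attempt a fit, because these samples are far from the asymptotic limits. The condition $q_Td\ll1$ is only marginally satisfied, and $\kappa(Q)$ approaches $-3/2$ slowly. Indeed, $\mathcal D^{-1}$ is tridiagonal in angular harmonics, and evaluating (21) by hand with up to eight of them gives $\kappa\approx0.6$, $-4.8$, $-6.7$ and $0.4$ at $Q=2$, $4$, $8$ and $16$. A quantitative comparison should therefore start from Eqs. (14) and (15).

In conclusion, we have obtained the gauge-field exchange correction to the conductivity at half filling for arbitrary $ql$, $T\tau$ and angular dependence of the scattering. Above $T_g$ its form depends on the type of disorder. Backscattering gives the square-root law (18), and a smooth random magnetic field gives the law (24), with a minimum in the resistivity.
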